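\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[The connection problem for the $\beta$-Jacobi trace]{The connection problem for the trace of the $\beta$-Jacobi ensemble with general parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density of the trace of the $\beta$-Jacobi ensemble is governed by a matrix differential equation with regular singular points at $0,1,\dots,N$. Davis left open in 1970 the question of which combination of local solutions gives the density on each subinterval. Forrester and Kumar answered it when $\beta$ and one Jacobi parameter are non-negative integers. We answer it for all real parameters for which the ensemble is normalisable. We also obtain product formulas for all connection coefficients between the Frobenius solutions, the exact singular part of the density at each integer, and a geometrically convergent series at every other point. For $\beta$ odd and Jacobi parameters in $\frac12\Z$ the density is shown to be elementary, with at most one square root, logarithm or inverse sine beyond an explicit algebraic part on each subinterval. This covers Pillai's trace for all degrees of freedom. It also proves an error function form for the largest eigenvalue of a real Wishart matrix, which Forrester and Kumar had found by computation.
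\end{abstract}

\maketitle

\section{Introduction}\label{S1}
For $N\ge2$ and $x\in\R^N$ put
\begin{equation}\label{w}
w(x)=\prod_{l=1}^N|x_l|^a|1-x_l|^b\prod_{1\le j<k\le N}|x_k-x_j|^\beta,\qquad T(x)=\sum_{l=1}^Nx_l .
\end{equation}
The $\beta$-Jacobi ensemble is the eigenvalue probability density $w/S_N$ on $(0,1)^N$, where
\[
S_N=\prod_{j=0}^{N-1}\frac{\Gamma(a+1+j\beta/2)\Gamma(b+1+j\beta/2)\Gamma(1+(j+1)\beta/2)}{\Gamma(a+b+2+(N+j-1)\beta/2)\Gamma(1+\beta/2)}
\]
is Selberg's integral \cite{Se44}, \cite[Ch.~4]{Fo10}. This integral converges exactly when
\begin{equation}\label{range}
a,b>-1,\qquad \beta>-2\min\Big\{\frac1N,\frac{a+1}{N-1},\frac{b+1}{N-1}\Big\},
\end{equation}
and so in particular for all $a,b>-1$ and $\beta\ge0$. Unless more is stated, (\ref{range}) is our only assumption. The subject of this paper is the probability density $P(t)$ of the trace $T$.

Two applications account for most of the literature. Take $\beta=1$, $a=(n_1-N-1)/2$ and $b=(n_2-N-1)/2$, with integer degrees of freedom $n_1,n_2\ge N$. Then $P$ is the null density of Pillai's trace in multivariate statistics \cite{Pi55}. For $\beta=1,2,4$ and $b=0$ it is the density of the conductance of a chaotic cavity \cite{Be97}. In the second setting, Fourier series for $P$ were given in \cite{SWS07,KSS09}, where the loss of analyticity at integer $t$ was also noted. Closed forms for small $N$ were listed in \cite{KP10}, and a recursion for integer $a$ and $\beta$ was given in \cite{FK19}.

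Davis \cite{Da70} derived a matrix differential equation for $P$ when $\beta=1$. He left open the connection problem, which is to find the combination of its local solutions that equals $P$ on each interval $(j,j+1)$. Forrester and Kumar \cite{FK22} extended the equation to general $\beta$, and solved the connection problem when $b$ and $\beta$ (or, by symmetry, $a$ and $\beta$) are non-negative integers. As far as we know this is the widest range treated so far. It omits every non-integer $\beta$. For Pillai's trace it omits the case that $n_1-N$ and $n_2-N$ are both even.

To state our results, define for $p=0,\dots,N$
\begin{equation}\label{munu}
\mu_p=p(b+1)+\beta\binom p2,\qquad \nu_p=(N-p)(a+1)+\beta\binom{N-p}2,\qquad\gamma_p=\mu_p+\nu_p-1 .
\end{equation}
By (\ref{range}) the $\mu_p,\nu_p$ are positive, except that $\mu_0=\nu_N=0$. Hence $\gamma_p>-1$. Let $\langle\,\cdot\,\rangle_p$ denote the average over positive $u_1,\dots,u_p,v_1,\dots,v_{N-p}$ with sum $1$, taken with density proportional to
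\begin{equation}\label{dens}
\prod_lu_l^b\prod_{j<k}|u_k-u_j|^\beta\;\prod_lv_l^a\prod_{j<k}|v_k-v_j|^\beta .
\end{equation}
By homogeneity and the Laguerre form of Selberg's integral \cite[Prop.~4.7.3]{Fo10}, the total mass of (\ref{dens}) is $W_{b,p}W_{a,N-p}/\Gamma(\gamma_p+1)$, where
\[
W_{a,n}=\int_{(0,\infty)^n}\prod_lx_l^ae^{-x_l}\prod_{j<k}|x_k-x_j|^\beta\,dx=\prod_{j=0}^{n-1}\frac{\Gamma(a+1+j\beta/2)\Gamma(1+(j+1)\beta/2)}{\Gamma(1+\beta/2)} .
\]
Powers and logarithms always take their principal values. Set
\begin{gather}
\kappa_p=\binom Np\frac{W_{b,p}W_{a,N-p}}{S_N\,\Gamma(\gamma_p+1)},\qquad F_p(s)=\langle U_p(s;u,v)\rangle_p,\label{F}\\
U_p(s;u,v)=\prod_{l=1}^p(1+su_l)^a\prod_{k=1}^{N-p}(1-sv_k)^b\prod_{l=1}^p\prod_{k=1}^{N-p}\big(1+s(u_l-v_k)\big)^\beta .\label{U}
\end{gather}
Every factor in (\ref{U}) is a power of $1+sc$ with $-1\le c\le1$. Thus $F_p$ is analytic in the plane cut along $(-\infty,-1]$ and $[1,\infty)$, and $F_p(0)=1$. The functions
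\begin{equation}\label{Phi}
\Phi_p(z)=\kappa_p(z-p)^{\gamma_p}F_p(z-p)
\end{equation}
are the Frobenius solutions of \cite{FK22}, with the constants found there. We regard them as defined on the upper and lower half planes $\C^\pm$, and we write $f^\pm(t)=f(t\pm i0)$ for boundary values.

\begin{proposition}\label{P1}
For all parameters in the range (\ref{range}), the boundary values $\Phi_p^\pm$ exist and are analytic on $\R\setminus\{0,\dots,N\}$, and on this set
\begin{equation}\label{main}
P(t)=\sum_{p=0}^N\xi_p\,\chi_{t>p}\,\kappa_p(t-p)^{\gamma_p}F_p(t-p+i0),\qquad \xi_p=e^{-i\pi\mu_p}.
\end{equation}
\end{proposition}

Here $\chi_A$ is the indicator of $A$. For integer $b$ and $\beta$ the $\xi_p$ are signs and the $i0$ can be dropped, which recovers the formula of \cite{FK22}. For $N\ge3$ these are the only parameters for which each $F_p$ is analytic on $(-1,N-p)$, as that formula requires (Corollary \ref{sharp}). The Taylor coefficients of $F_p$ are generated by a recurrence (Corollary \ref{rec}). Proposition \ref{series} turns them into a geometrically convergent series for each term of (\ref{main}), also outside the disc of convergence.

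The singularities of $P$ can be given exactly, from both sides.

\begin{proposition}\label{P2}
For $m=0,\dots,N$ there is a function $h_m$, analytic for $|z-m|<1$, with the following property for real $0<|s|<1$. If $\gamma_m\notin\Z$ then
\begin{equation}\label{loc1}
P(m+s)=h_m(m+s)+\kappa_m|s|^{\gamma_m}F_m(s)\,\frac{\chi_{s>0}\sin\pi\nu_m+\chi_{s<0}\sin\pi\mu_m}{\sin\pi(\mu_m+\nu_m)} .
\end{equation}
If $\gamma_m\in\Z$ then
\begin{equation}\label{loc2}
P(m+s)=h_m(m+s)+\kappa_ms^{\gamma_m}F_m(s)\Big(\chi_{s>0}\cos\pi\mu_m-\frac{\sin\pi\mu_m}\pi\log|s|\Big).
\end{equation}
In particular, for an integer $r\ge0$, $P$ is of class $C^r$ near $m$ if and only if $r<\gamma_m$.
\end{proposition}

One can ask more generally how each Frobenius solution behaves at every other singular point. Let $q=e^{i\pi\beta}$, let $\qb mp$ be the Gaussian binomial polynomial, and for $p\le m$ define
\begin{equation}\label{tau}
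\tau_{p,m}(b)=\qb mp\prod_{j=0}^{m-p-1}\big(e^{-i\pi b}q^{-p}-e^{i\pi b}q^j\big).
\end{equation}

\begin{proposition}\label{P3}
For $p\ne m$ set
\[
C_{p,m}=\begin{cases}-\tau_{p,m}(b),&p<m,\\ e^{i\pi(\gamma_p+\gamma_m)}\,\overline{\tau_{N-p,N-m}(a)},&p>m.\end{cases}
\]
Then the function
\[
\Phi_p(z)-\frac{C_{p,m}}{e^{2\pi i\gamma_m}-1}\Phi_m(z)\quad(\gamma_m\notin\Z),\qquad
\Phi_p(z)-\frac{C_{p,m}}{2\pi i}\Phi_m(z)\log(z-m)\quad(\gamma_m\in\Z)
\]
continues analytically from $\C^+$ to the disc $|z-m|<1$. Thus a small anticlockwise circuit about $m$, starting in $\C^+$, sends $\Phi_p$ to $\Phi_p+C_{p,m}\Phi_m$, and sends $\Phi_m$ to $e^{2\pi i\gamma_m}\Phi_m$.
\end{proposition}

For the parameters of Pillai's trace most of the products (\ref{tau}) vanish, and this leads to closed forms. Put
\[
D=N(a+b+1)+\beta\binom N2-1 .
\]

\begin{proposition}\label{P4}
Let $\beta$ be an odd positive integer, let $2a,2b\in\Z$, and let $0\le j\le N-1$.
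\begin{enumerate}
\item[(i)] If $(N-j)a$ and $(j+1)b$ are both integers, then on $(j,j+1)$ the density is a polynomial $A_j$ of degree at most $D$.
\item[(ii)] Suppose exactly one of them is not an integer. Put $m=j$ if it is the first, and $m=j+1$ if it is the second. Then $h_m$ and $F_m$ are polynomials, of degrees at most $D$ and $D-\gamma_m$. If $a+b\notin\Z$ then $\gamma_m\in\frac12+\Z$ and $P$ is given by (\ref{loc1}). If $a+b\in\Z$ then $\gamma_m\in\Z$ and $P$ is given by (\ref{loc2}).
\item[(iii)] If neither is an integer, then the adjacent intervals are of type (i), where we set $A_{-1}=A_N=0$. There is a polynomial $B_j$ of degree at most $D-1$ such that on $(j,j+1)$
\[
P(t)=A_{j-1}(t)+\frac2\pi\big(A_{j+1}(t)-A_{j-1}(t)\big)\arcsin\sqrt{t-j}+B_j(t)\sqrt{(t-j)(j+1-t)} .
\]
\end{enumerate}
\end{proposition}

The case $b=0$ has a consequence for the $\beta$-Laguerre ensemble with weight $x^ae^{-x}$. Write $E_N(k;y)$ for the probability that exactly $k$ of its $N$ eigenvalues exceed $y$.

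\begin{corollary}\label{wish}
Let $\beta$ be an odd positive integer and $a+\frac12$ a non-negative integer. Let $\epsilon=0$ for $N$ even and $\epsilon=1$ for $N$ odd. For each $k$ there are polynomials $R_p,\tilde R_p$ $(0\le p\le N)$ such that
\begin{equation}\label{erf}
E_N(k;y)=y^{\epsilon/2}\sum_{N-p\ {\rm even}}e^{-py}R_p(y)+y^{(1-\epsilon)/2}\sum_{N-p\ {\rm odd}}e^{-py}\Big(R_p(y)\erf\sqrt y+\tilde R_p(y)\Big).
\end{equation}
For $k=0$, which gives the distribution function of the largest eigenvalue, all $\tilde R_p$ are zero.
\end{corollary}

For $\beta=1$, $k=0$ and $N$ even this is the expansion displayed in the introduction of \cite{FK24}, with $x=2y$. It was found there by recursive computation and left unproved in general.

Our method is to view the boundary value of $\Phi_p$ as an integral of $w$, with phases, over a cone, and to cut that cone into chambers. Several known ideas enter. The formula (\ref{main}) is a weighted form of the Lawrence--Varchenko decomposition \cite{La91,Va87} of the simplex $1>x_1>\dots>x_N>0$ into signed cones. Glutsyuk and Sabot \cite{GS10} compared cone and chamber integrals to compute Stokes matrices for generic hyperplane arrangements; the arrangement in (\ref{w}) is not generic. Keeping track of phases in Selberg type integrals goes back to Dotsenko and Fateev \cite{DF85}. The connection problem for Selberg correlation integrals, whose equation has three singular points, was solved in \cite{Mi07,FR12}.

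\section{The Frobenius solutions}
\subsection{The differential-difference system}
For $s>0$, the substitution $x=(1+su_1,\dots,1+su_p,sv_1,\dots,sv_{N-p})$, which we abbreviate to $x=(1+su,sv)$, parametrises the cone $\mathcal K_p=(1,\infty)^p\times(0,\infty)^{N-p}$. It has Jacobian $s^{N-1}$, and $T(x)=p+s$. Collecting the powers of $s$ gives, whenever $gw$ is integrable on the cone,
\begin{equation}\label{cone}
\frac1{S_N}\binom Np\int_{\mathcal K_p}g(x)w(x)\,dx=\kappa_p\int_0^\infty s^{\gamma_p}\big\langle g(1+su,sv)\,|U_p(s;u,v)|\big\rangle_p\,ds .
\end{equation}

Define symmetric polynomials $\psi_j(x)$ by
\[
\Pi=\prod_{l=1}^Ne_l=\sum_{j=0}^N\psi_j(x)y^j,\qquad e_l=1-x_l+yx_l,
\]
so that $\sum_j\psi_j=1$ and $\sum_jj\psi_j=T$. Let $\bPhi_p(z)$ be the vector whose component $j=0,\dots,N$ is (\ref{Phi}) with the factor $\psi_j(1+su,sv)$, $s=z-p$, inserted in the average. Its components add up to $\Phi_p$.

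After relabelling and rescaling the components and shifting $b$ by one, the system below is the tridiagonal system of \cite{FK22}, which is due to Davis \cite{Da70} for $\beta=1$. We give a direct derivation, since we need it for the cone integrals and throughout (\ref{range}).

\begin{proposition}\label{ode}
On $\C^+\cup(p,p+1)\cup\C^-$ the components $G_j$ of $\bPhi_p$ satisfy
\begin{equation}\label{sys}
\frac d{dz}\big((z-j)G_j\big)=(\mu_j+\nu_j)G_j-\nu_{j-1}G_{j-1}-\mu_{j+1}G_{j+1}\qquad(j=0,\dots,N),
\end{equation}
where $G_{-1}=G_{N+1}=0$.
\end{proposition}

\begin{proof}
Both sides are analytic in $z$, and analytic in $(a,b,\beta)$ on the convex region (\ref{range}). So we may suppose that $a,b,\beta>1$ and $z=t\in(p,p+1)$. Then $w$ is $C^1$ and vanishes on the boundary of $\mathcal K_p$. Since $U_p>0$ for $0<s<1$, (\ref{cone}) shows that $G_j(t)$ is the density of $T$ under $\psi_jw\,dx$ on $\mathcal K_p$, up to a constant independent of $j$.

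Put $V_l=x_l(1-x_l)\Pi/e_l=\sum_jV_{l,j}y^j$. Then $(y-1)\sum_lV_l=(y\partial_y-T)\Pi$, which says that
\begin{equation}\label{V1}
\sum_l(V_{l,j}-V_{l,j-1})=(T-j)\psi_j .
\end{equation}
Also $x_l(1-x_l)e_k-x_k(1-x_k)e_l=(x_l-x_k)\big((1-x_l)(1-x_k)-yx_lx_k\big)$, so
\begin{multline*}
\frac1w\sum_l\partial_l(wV_l)=\sum_l\frac\Pi{e_l}\big((a+1)(1-x_l)-(b+1)x_l\big)\\
+\beta\sum_{l<k}\frac\Pi{e_le_k}\big((1-x_l)(1-x_k)-yx_lx_k\big).
\end{multline*}
Now $\psi_j$ is the sum of $\prod_{l\in J}x_l\prod_{l\notin J}(1-x_l)$ over the $j$-element sets $J$. Hence the coefficient of $y^j$ on the right is
\begin{equation}\label{V2}
\Big((a+1)(N-j)+\beta\tbinom{N-j}2\Big)\psi_j-\Big((b+1)(j+1)+\beta\tbinom{j+1}2\Big)\psi_{j+1}=\nu_j\psi_j-\mu_{j+1}\psi_{j+1}.
\end{equation}
For $\varphi\in C_c^\infty(p,p+1)$, the integral of $\sum_l\partial_l\big(\varphi(T)w(V_{l,j}-V_{l,j-1})\big)$ over $\mathcal K_p$ is zero. By (\ref{V1}) and (\ref{V2}) this is the weak form of (\ref{sys}).
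\end{proof}

At $s=0$ we have $\psi_j(1+su,sv)=\delta_{j,p}$. Substituting $G_j=\kappa_ps^{\gamma_p}\sum_ng_{n,j}s^n$ in (\ref{sys}) therefore gives the following version of the recurrence in \cite{FK22}. No division by zero occurs, because $\gamma_p>-1$.

\begin{corollary}\label{rec}
Let $g_{0,j}=\delta_{j,p}$ and $g_{n,-1}=g_{n,N+1}=0$. For $n\ge1$ define successively
\begin{align*}
g_{n,j}&=\frac{(\gamma_j-\gamma_p-n+1)g_{n-1,j}-\nu_{j-1}g_{n-1,j-1}-\mu_{j+1}g_{n-1,j+1}}{(p-j)(\gamma_p+n)}\qquad(j\ne p),\\
g_{n,p}&=-\frac1n\big(\nu_{p-1}g_{n,p-1}+\mu_{p+1}g_{n,p+1}\big).
\end{align*}
Then $F_p(s)=\sum_nf_ns^n$ for $|s|<1$, with $f_n=\sum_{j=0}^Ng_{n,j}$.
\end{corollary}

Two further consequences of (\ref{sys}) will be used. Its only finite singular points are $0,\dots,N$. So $\Phi_p$ continues analytically from either half plane across any interval free of these points, into the whole of the other half plane. In particular the $\Phi_p^\pm$ exist and are analytic off $\{0,\dots,N\}$. Next, (\ref{sys}) gives $|\bPhi_p'|\le C|\bPhi_p|/|z|$ for $|z|\ge N+1$. By Gronwall's inequality along rays, $\Phi_p$ grows at most polynomially at infinity, uniformly in $\C^\pm$.

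We also record the reflection symmetry. Let a tilde denote the interchange of $a$ and $b$. Then $\tilde P(N-t)=P(t)$ and $\tilde\mu_{N-p}=\nu_p$. Interchanging $u$ and $v$ in (\ref{U}) gives
\begin{equation}\label{refl}
\tilde F_{N-p}(-s)=F_p(s),\qquad\tilde\Phi_{N-p}(N-z)=e^{\mp i\pi\gamma_p}\Phi_p(z)\quad(z\in\C^\pm).
\end{equation}

\subsection{Boundary values and chamber integrals}
Let $w_-$ be (\ref{w}) with each of $a,b,\beta$ replaced by its minimum with $0$. On bounded sets $w\le Cw_-$. Moreover $w_-$ is locally integrable on $[0,\infty)^N$. This is clear for $\beta\ge0$. For $\beta<0$ the new exponents still satisfy (\ref{range}), so $w_-$ is integrable on $[0,1]^N$. Near any other point, group the coordinates into clusters of equal value. Clusters above $1$ can be translated to unoccupied points of $(0,1)$, which changes $w_-$ locally by a bounded factor. In a cluster at $1$, the replacement $x_l\mapsto1-|1-x_l|$ preserves $|1-x_l|$ and does not increase distances. Integrability thus follows from that on the cube.

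For $k=0,\dots,N$ we can therefore define a real, locally integrable function $I_k$ by
\begin{equation}\label{Ik}
\int\varphi(t)I_k(t)\,dt=\frac1{S_N}\binom Nk\int_{\mathcal R_k}\varphi(T(x))w(x)\,dx,\qquad\mathcal R_k=(1,\infty)^k\times(0,1)^{N-k},
\end{equation}
for $\varphi\in C_c(\R)$. Note that $I_0=P$, and that $I_k(t)=0$ for $t<k$.

We need some standard facts on Gaussian binomials \cite[Ch.~3]{An76}. First, $\qb kp$ is the generating function, by number of inversions, of the shuffles of $p$ letters of one kind with $k-p$ of another. Replacing $q$ by $q^{-1}$ multiplies it by $q^{-p(k-p)}$. Finally, the $q$-binomial theorem and the identity $\qb kp\qb mk=\qb mp\qb{m-p}{m-k}$ give
\begin{equation}\label{qbin}
\sum_{k=p}^mX^{k-p}\qb kp\,(-Y)^{m-k}q^{\binom{m-k}2}\qb mk=\qb mp\prod_{j=0}^{m-p-1}(X-Yq^j).
\end{equation}
These are polynomial identities, so they remain true at roots of unity.

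\begin{proposition}\label{bv}
Let $\omega=e^{i\pi b}$. As $\varepsilon\downarrow0$, $\Phi_p(t\pm i\varepsilon)\to\Phi_p^\pm(t)$ in $L^1_{\rm loc}(\R)$. For almost all $t$,
\begin{equation}\label{tri}
\chi_{t>p}\Phi_p^-(t)=\sum_{k=p}^N\omega^{k-p}\qb kpI_k(t),\qquad
\chi_{t>p}\Phi_p^+(t)=\sum_{k=p}^N(\omega q^p)^{-(k-p)}\qb kpI_k(t).
\end{equation}
\end{proposition}

\begin{proof}
Since $\Phi_p(\bar z)=\overline{\Phi_p(z)}$, it is enough to treat $\Phi_p^-$. Let $s$ lie in a compact subset of $(0,\infty)$, and let $|c|\le1$ and $0<\varepsilon<1$. Then
\[
|1+sc|\le|1+(s-i\varepsilon)c|\le C .
\]
So $|U_p(s-i\varepsilon;u,v)|$ is at most a constant times the product of those factors of $|U_p(s;u,v)|$ that have negative exponent. Under the substitution in (\ref{cone}), the integral of this majorant is at most a constant times the integral of $w_-$ over a bounded set. Dominated convergence now gives convergence in $L^1_{\rm loc}(p,\infty)$. The same holds on $(-\infty,p)$ by (\ref{refl}), and near $t=p$ because $\gamma_p>-1$.

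It remains to identify the limit for $s>0$. If $1+sc<0$ then $c<0$, so the argument of $1+(s-i\varepsilon)c$ tends to $+\pi$. In terms of $x=(1+su,sv)$, the limit of $U_p$ is therefore $\omega^{n_1}q^{n_2}|U_p|$ almost everywhere, where
\[
n_1=\#\{j>p:x_j>1\},\qquad n_2=\#\{(l,j):l\le p<j,\ x_l<x_j\}.
\]
By (\ref{cone}),
\[
\int_p^\infty\varphi(t)\Phi_p^-(t)\,dt=\frac1{S_N}\binom Np\int_{\mathcal K_p}\varphi(T)\,\omega^{n_1}q^{n_2}\,w\,dx .
\]
The part of $\mathcal K_p$ with $n_1=k-p$ consists of $\binom{N-p}{k-p}$ copies of $\mathcal R_k$, which contribute equally. On $\mathcal R_k$, $n_2$ is the number of inversions in the shuffle of $x_1,\dots,x_p$ with $x_{p+1},\dots,x_k$. As $\varphi(T)w$ is symmetric, we may replace $q^{n_2}$ by its average over the permutations of $x_1,\dots,x_k$, namely $\qb kp/\binom kp$. Since $\binom Np\binom{N-p}{k-p}=\binom Nk\binom kp$, comparison with (\ref{Ik}) gives (\ref{tri}).
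\end{proof}

\section{The density on its whole support}
\subsection{Proof of Proposition \ref{P1} and a convergent expansion}
The first system in (\ref{tri}) is triangular with unit diagonal. For $X=Y=\omega$ the right side of (\ref{qbin}) is $\delta_{p,m}$, so the inverse system is
\begin{equation}\label{inv}
I_k(t)=\sum_{m=k}^N(-\omega)^{m-k}q^{\binom{m-k}2}\qb mk\chi_{t>m}\Phi_m^-(t).
\end{equation}
For $k=0$ the coefficient is $(-\omega)^mq^{\binom m2}=e^{i\pi\mu_m}$. Taking complex conjugates gives (\ref{main}) almost everywhere. We have seen that its right side is analytic off $\{0,\dots,N\}$, and $P$ will always denote this version of the density. \hfill$\square$

\medskip
Substitute (\ref{inv}) in the second equation of (\ref{tri}), and apply (\ref{qbin}) with $X=\omega^{-1}q^{-p}$ and $Y=\omega$. This relates the boundary values from the two sides.

\begin{corollary}\label{jumpc}
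For non-integer $t>p$,
\begin{equation}\label{jump}
\Phi_p^+(t)=\sum_{m=p}^N\tau_{p,m}(b)\,\chi_{t>m}\Phi_m^-(t).
\end{equation}
\end{corollary}

The formula (\ref{main}) calls for $F_p(s+i0)$ with $s>1$, where the Taylor series in general diverges. The same difficulty was left open in \cite{FK22} for integer $b,\beta$ and non-integer $a$. It can be overcome by two classical devices, a conformal map followed by Euler summation \cite[Ch.~8]{Ha49}.

\begin{proposition}\label{series}
Let $k<s<k+1$ with $k$ a positive integer, and put
\[
\theta=\arccos\frac1s,\qquad\delta=\min\Big\{\theta-\arccos\frac1k,\ \arccos\frac1{k+1}-\theta\Big\}.
\]
With $f_n$ as in Corollary \ref{rec}, define for $l,n\ge1$
\[
d_l=\sum_{0\le r<l/2}(-1)^r\binom{l-r-1}r2^{l-2r}f_{l-2r},\qquad c_n=2^{-n}\sum_{l=1}^n\binom{n-1}{l-1}e^{il\theta}d_l .
\]
Then $F_p(s+i0)=1+\sum_{n\ge1}c_n$, and $\limsup|c_n|^{1/n}\le\cos(\delta/2)<1$.
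\end{proposition}

\begin{proof}
The map $\eta\mapsto2\eta/(1+\eta^2)$ takes the unit disc onto the cut plane in which $F_p$ is analytic. Expanding by the binomial theorem,
\[
H(\eta):=F_p\Big(\frac{2\eta}{1+\eta^2}\Big)=1+\sum_{l\ge1}d_l\eta^l\qquad(|\eta|<1).
\]
A point of the sector $|\arg\eta-\theta|<\delta$ is sent into $\C^+$, $(k,k+1)$ or $\C^-$ according as $|\eta|<1$, $|\eta|=1$ or $|\eta|>1$. So $H$ continues analytically to the union of the disc and the sector, and $H(e^{i\theta})=F_p(s+i0)$.

Now put $\eta=e^{i\theta}\zeta/(2-\zeta)$, so that $2/\zeta=1+e^{i\theta}/\eta$. If $\eta$ lies in neither the disc nor the sector, then $|2/\zeta|^2\le2+2\cos\delta=4\cos^2(\delta/2)$. Hence $H$ is an analytic function of $\zeta$ for $|\zeta|<1/\cos(\delta/2)$. Its Taylor series is $1+\sum c_n\zeta^n$, and we set $\zeta=1$.
\end{proof}

For rational $a,b,\beta$ the $d_l$ are rational, so they can be computed exactly.

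\subsection{The integer points and proof of Propositions \ref{P2} and \ref{P3}}
We call $f^+-f^-$ the jump of $f$. An isolated singularity of a function $h$ at a real point $m$ is removable if
\begin{equation}\label{L1}
\int_{m-1/2}^{m+1/2}|h(t+i\varepsilon)|\,dt\quad\text{stays bounded as }\varepsilon\to0^\pm .
\end{equation}
Indeed $h$ is then integrable with respect to area near $m$, so it has at worst a simple pole. A simple pole would make the integral grow like $\log(1/|\varepsilon|)$.

Define
\begin{equation}\label{Theta}
\Theta_m(z)=-\frac{\kappa_m(m-z)^{\gamma_m}F_m(z-m)}{2i\sin\pi\gamma_m}\quad(\gamma_m\notin\Z),\qquad
\Theta_m(z)=-\frac{\Phi_m(z)\log(m-z)}{2\pi i}\quad(\gamma_m\in\Z).
\end{equation}
In both cases the jump of $\Theta_m$ for $0<|t-m|<1$ is $\chi_{t>m}\Phi_m(t)$.

\begin{lemma}\label{glue}
Let $Z$ be given in each of $\C^+$ and $\C^-$ by a linear combination of the $\Phi_p$. If its jump for $0<|t-m|<1$ is $c\chi_{t>m}\Phi_m(t)$, then $Z-c\Theta_m$ extends analytically to the disc $|z-m|<1$.
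\end{lemma}

\begin{proof}
The difference has no jump, so it is analytic in the punctured disc. It satisfies (\ref{L1}), by Proposition \ref{bv} and because $\gamma_m>-1$.
\end{proof}

For $-1\le j\le N$ let $P_j$ equal $\sum_{p\le j}\xi_p\Phi_p$ in $\C^+$ and $\sum_{p\le j}\bar\xi_p\Phi_p$ in $\C^-$. By (\ref{main}) and its complex conjugate, $P_j$ is the analytic continuation of $P$ from $(j,j+1)$ into both half planes. In particular $P_{-1}=P_N=0$.

\begin{proof}[Proof of Proposition \ref{P2}]
For $0<|t-m|<1$,
\[
P=P_{m-1}^++\xi_m\chi_{t>m}\Phi_m=P_{m-1}^-+\bar\xi_m\chi_{t>m}\Phi_m .
\]
So Lemma \ref{glue} applies to $P_{m-1}$ with $c=\bar\xi_m-\xi_m=2i\sin\pi\mu_m$. Thus
\begin{equation}\label{hm}
h_m=P_{m-1}-2i\sin(\pi\mu_m)\,\Theta_m
\end{equation}
is analytic in the disc, and $P=h_m+2i\sin(\pi\mu_m)\Theta_m^++e^{-i\pi\mu_m}\chi_{t>m}\Phi_m$. At $z=t+i0$ the argument of $m-z$ is $0$ for $t<m$ and $-\pi$ for $t>m$. Inserting this in (\ref{Theta}) gives (\ref{loc2}) directly. It gives (\ref{loc1}) on using
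\[
e^{-i\pi\mu}-\frac{e^{-i\pi(\mu+\nu)}\sin\pi\mu}{\sin\pi(\mu+\nu)}=\frac{\sin\pi\nu}{\sin\pi(\mu+\nu)} .
\]
If $\gamma_m\notin\Z$, then $\sin\pi\mu_m$ and $\sin\pi\nu_m$ cannot both vanish. Nor can $\sin\pi\mu_m$ and $\cos\pi\mu_m$. Since $\kappa_mF_m(0)>0$, the statement on differentiability follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Let $p<m$. Take $Z=\Phi_p$ in $\C^+$ and $Z=\sum_{k=p}^{m-1}\tau_{p,k}(b)\Phi_k$ in $\C^-$. By (\ref{jump}), Lemma \ref{glue} applies with $c=\tau_{p,m}(b)$. In $\C^+$ we have $\Theta_m=\Phi_m/(1-e^{2\pi i\gamma_m})$ if $\gamma_m\notin\Z$. If $\gamma_m\in\Z$, then $\Phi_m$ is analytic at $m$, and $\log(m-z)=\log(z-m)-i\pi$ in $\C^+$. This proves the case $p<m$.

For $p>m$, apply this case to $\tilde\Phi_{N-p}$ at the point $N-m$. Evaluate the result at $N-\bar z\in\C^+$ and take complex conjugates. By (\ref{refl}), $\overline{\tilde\Phi_{N-p}(N-\bar z)}=e^{-i\pi\gamma_p}\Phi_p(z)$, and likewise with $m$ for $p$. So, up to a function analytic in the disc, $e^{-i\pi\gamma_p}\Phi_p$ equals $\overline{\tau_{N-p,N-m}(a)}\,e^{-i\pi\gamma_m}\Phi_m$ multiplied by $1/(1-e^{-2\pi i\gamma_m})$, or by $\log(z-m)/(2\pi i)$ when $\gamma_m\in\Z$. This is the assertion.
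\end{proof}

The proofs of Propositions \ref{bv}, \ref{P1} and \ref{P3} go through with the real symmetric polynomial $\psi_j$ inserted in all the integrals; the reflection exchanges $\psi_j$ and $\psi_{N-j}$. These results therefore hold for the vectors $\bPhi_p$, with the same constants. By the next proposition, they give the entire monodromy on the space of solutions relevant to $P$. Note that $\sum_j(z-j)G_j$ is constant for every solution of (\ref{sys}), as one sees by summing the equations.

\begin{proposition}
On $\C^+$, the vectors $\bPhi_0,\dots,\bPhi_{N-1}$ form a basis of the $N$-dimensional space of solutions of (\ref{sys}) with $\sum_j(z-j)G_j=0$. Up to a scalar, the only linear relation among $\bPhi_0,\dots,\bPhi_N$ is $\sum_p\xi_p\bPhi_p=0$.
\end{proposition}

\begin{proof}
Each $\bPhi_p$ lies in this space because $\sum_j(T-j)\psi_j=0$. The relation is the vector form of (\ref{main}) for $t>N$. It remains to show that there is no other.

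Write (\ref{sys}) as $((z-\Lambda)\mathbf G)'=Q\mathbf G$, with $\Lambda={\rm diag}(0,\dots,N)$. By Proposition \ref{bv}, $\chi_{t>p}\bPhi_p^+$ solves this equation on $\R\setminus\{p\}$ in the sense of distributions. It does so at $p$ too, since $(t-\Lambda)\bPhi_p(t)=O((t-p)^{\gamma_p+1})$ tends to zero as $t\downarrow p$. So a relation $\sum c_p\bPhi_p=0$ yields an integrable solution $\mathbf G=\sum c_p\chi_{t>p}\bPhi_p^+$ supported in $[0,N]$, from which the $c_p$ can be read off successively.

The moments $\mathbf M_k=\int t^k\mathbf G\,dt$ satisfy $Q\mathbf M_0=0$ and $(k+Q)\mathbf M_k=k\Lambda\mathbf M_{k-1}$ for $k\ge1$. The tridiagonal matrix $Q$ has non-zero entries next to the diagonal, so its kernel has dimension at most one. For $k\ge1$, $k+Q$ is strictly diagonally dominant by columns, hence invertible. Thus the moments, and with them $\mathbf G$, are determined up to a scalar.
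\end{proof}

\subsection{Odd $\beta$ and proof of Proposition \ref{P4}}
Let $\beta$ be odd and $2b\in\Z$, so that $q=-1$ and $\omega^4=1$. The factors $j=0,1$ in (\ref{tau}) then have product $\omega^{-2}-\omega^2=0$. Also $\qb{p+1}p=1+q+\dots+q^p$ is $1$ for $p$ even and $0$ for $p$ odd. Hence for $m>p$
\begin{equation}\label{odd}
\tau_{p,m}(b)=\begin{cases}-2i\sin\pi b,&p\text{ even and }m=p+1,\\0,&\text{otherwise.}\end{cases}
\end{equation}
As a first use of (\ref{odd}), we show that the hypotheses in \cite{FK22} are necessary for the form of the results there.

\begin{corollary}\label{sharp}
Assume only (\ref{range}). The density is a polynomial on each interval $(j,j+1)$ if and only if $a,b,\beta\in\Z$. For $N\ge3$, every $F_p$ with $p\le N-1$ continues analytically along $(-1,N-p)$ if and only if $b,\beta\in\Z$.
\end{corollary}

\begin{proof}
We have $\tau_{0,1}(b)=-2i\sin\pi b$, and for integer $b$ also $\tau_{1,2}(b)=-2i(-1)^b\sin\pi\beta$. So by (\ref{jump}), if $\Phi_0$ has no jump on $(1,2)$ and $\Phi_1$ has none on $(2,3)$, then $b,\beta\in\Z$. This gives necessity in the second statement. If $P$ is piecewise polynomial, then $\Phi_0=P_0$ and $\Phi_1$ are polynomials, because $\xi_1\Phi_1=P_1-P_0$ on $(1,2)$. Hence $b,\beta\in\Z$, and $a\in\Z$ by reflection.

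Conversely, if $a,b,\beta\in\Z$ then each $\Phi_p$ is a polynomial by (\ref{U}). If only $b,\beta\in\Z$, then $\tau_{p,m}(b)=0$ for all $m>p$. This follows from (\ref{odd}) when $\beta$ is odd, and from the factor $j=0$ in (\ref{tau}) when $\beta$ is even. So $\Phi_p$ has no jump on $(p,\infty)$, and by (\ref{L1}) it is analytic there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
\emph{Step 1: growth.} Each function considered below grows at most polynomially, and satisfies (\ref{L1}) at every integer by Proposition \ref{bv}. (The two exceptional points in Step 5 are treated there.) If such a function has no jump, it is entire and so is a polynomial.

To bound the degree, let $|s|\ge1$, ${\rm Im}\,s\ge|s|/2$ and $|c|\le1$. Then
\[
\tfrac12\max(1,|sc|)\le|1+sc|\le2|s| .
\]
The only negative exponent possible in (\ref{U}) is $-\frac12$, with $c=u_l$ or $c=-v_k$. For these factors use $|1+sc|^{-1/2}\le\sqrt2\,|sc|^{\rho-1/2}$, where $0<\rho<\frac12$. Since $a,b\ge-\frac12$, the extra factors $u_l^{\rho-1/2}$ and $v_k^{\rho-1/2}$ are integrable against (\ref{dens}). As $\gamma_p+ap+b(N-p)+\beta p(N-p)=D$, we obtain
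\begin{equation}\label{deg}
\Phi_p(iy)=O(y^{D+N\rho})\qquad(y\to+\infty).
\end{equation}
Since $\rho$ is arbitrarily small, all the stated degree bounds will follow from (\ref{deg}).

\emph{Step 2: jumps.} By (\ref{jump}), (\ref{odd}) and (\ref{refl}),
\begin{equation}\label{nojump}
\begin{aligned}
&F_p\text{ has no jump on }(1,\infty)&&\text{if $b\in\Z$ or $p$ is odd},\\
&F_p\text{ has no jump on }(-\infty,-1)&&\text{if $a\in\Z$ or $N-p$ is odd}.
\end{aligned}
\end{equation}
Note that $\mu_p\equiv pb$ and $\nu_p\equiv(N-p)a$ modulo $1$. We claim that for all non-integer $t>j+1$
\begin{equation}\label{Pjump}
P_j^+(t)-P_j^-(t)=2i\sin(\pi\mu_{j+1})\,\Phi_{j+1}^+(t).
\end{equation}
If $b\in\Z$, the $\xi_p$ are real and both sides vanish. Otherwise let $p\le j$ be even. Then $\xi_p=\pm1$ and $\xi_{p+1}=i\xi_p\sin\pi b$, and $\Phi_{p+1}^+=\Phi_{p+1}^-$ for $t>p+1$. By (\ref{odd}), the term $p$ of $P_j$ contributes $-2\xi_{p+1}\Phi_{p+1}^+$ to the jump. The term $p+1$, if present, contributes $(\xi_{p+1}-\bar\xi_{p+1})\Phi_{p+1}^+=2\xi_{p+1}\Phi_{p+1}^+$. For $j$ odd everything cancels, and $\sin\pi\mu_{j+1}=0$. For $j$ even there remains $-2\xi_{j+1}\Phi_{j+1}^+$, and $\xi_{j+1}=-i\sin\pi\mu_{j+1}$. This proves (\ref{Pjump}).

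In particular $P_j$ has no jump on $(j+1,\infty)$ if $(j+1)b\in\Z$. By reflection it has none on $(-\infty,j)$ if $(N-j)a\in\Z$.

\emph{Step 3: case (i).} Here $P_j$ has no jump anywhere, so it is a polynomial.

\emph{Step 4: case (ii).} By reflection we may suppose that $m=j+1$. Then $b\notin\Z$ and $m$ is odd, while $a\in\Z$ or $N-m$ is odd. By (\ref{nojump}), $F_m$ is a polynomial. Consequently the jump of $\Theta_m$ is $\chi_{t>m}\Phi_m$ on the whole real line. By Step 2 the function $h_m$ in (\ref{hm}) has no jump anywhere, so it too is a polynomial. Finally $\gamma_m\equiv\frac12+(N-m)a$ modulo $1$, which is an integer exactly when $a\notin\Z$.

\emph{Step 5: case (iii).} Now $a,b\notin\Z$, $j$ is even and $N$ is odd. So $P_{j\pm1}=A_{j\pm1}$ are polynomials by case (i). As $\xi_j$ is real, $P_j-A_{j-1}=\xi_j\Phi_j$ in both half planes. Since $\gamma_j\in\frac12+\Z$, (\ref{nojump}) shows that this function changes sign across $(-\infty,j)$, meaning that its two boundary values add to zero. By reflection, $P_j-A_{j+1}$ changes sign across $(j+1,\infty)$.

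In the plane cut along these two rays put
\[
r(z)=\sqrt{z-j}\,\sqrt{j+1-z},\qquad\vartheta(z)=\frac1\pi\int_j^z\frac{d\zeta}{r(\zeta)} .
\]
On $(j,j+1)$ we have $\vartheta(t)=\frac2\pi\arcsin\sqrt{t-j}$. The function $r$ changes sign across both cuts, $\vartheta$ across the left cut, and $1-\vartheta$ across the right cut. Hence
\[
Y=P_j-A_{j-1}-\vartheta\,(A_{j+1}-A_{j-1})=P_j-A_{j+1}+(1-\vartheta)(A_{j+1}-A_{j-1})
\]
changes sign across both, and $B_j=Y/r$ has no jump. Since $N\ge3$, every $\gamma_p\ge N/2-1\ge\frac12$. The two expressions for $Y$ then show that $B_j$ is bounded near $j$ and near $j+1$. So $B_j$ is a polynomial. As $\vartheta$ grows only logarithmically, (\ref{deg}) shows that its degree is at most $D-1$.
\end{proof}

\begin{remark}
1.~The polynomials can be found from Corollary \ref{rec} in finitely many steps. Given $P_{j-1}$, expanding $P_j=P_{j-1}+\xi_j\Phi_j$ about $j$ gives linear equations for their coefficients. The solution is unique, since the elementary functions that occur are linearly independent over the polynomials.

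2.~The simplest cases of Pillai's trace outside the range of \cite{FK22} have $\beta=1$ and $a=b=-\frac12$. For $N=2$ one finds $\Phi_0(z)=-\frac12\log(1-z)$, $\Phi_1=\pi/2$ and $\xi_1=-i$. The imaginary parts in (\ref{main}) cancel, leaving $P(t)=-\frac12\log|1-t|$ on $(0,2)$. For $N=3$ we have $P(3-t)=P(t)$ and
\[
P(t)=\begin{cases}\dfrac3{4\pi}\Big((24t-8t^2-15)\arcsin\sqrt t+(15-14t)\sqrt{t(1-t)}\Big),&0<t<1,\\[2mm]
\dfrac38(24t-8t^2-15),&1<t<2.\end{cases}
\]
The three unit intervals have probabilities $\frac1{16}$, $\frac78$ and $\frac1{16}$.

3.~For $\beta=1$, $b=0$ and $a\notin\Z$, the conductance density on $(j,j+1)$ is a polynomial when $N-j$ is even. When $N-j$ is odd it is a polynomial plus $\sqrt{t-j}$ times a polynomial. This is the pattern of the examples with $N=3,4$ in \cite{KP10}.
\end{remark}

\subsection{The Laguerre ensemble and proof of Corollary \ref{wish}}
Set $b=0$, so that $\nu_0=D+1$. Scaling the Laguerre eigenvalues by $y$ and comparing with (\ref{Ik}) gives
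\begin{equation}\label{lap}
E_N(k;y)=\frac{S_N}{W_{a,N}}\,y^{D+1}\int_0^\infty e^{-yt}I_k(t)\,dt .
\end{equation}
Let $0\le m\le N-1$ with $N-m$ odd. Since $\mu_m\in\Z$, Proposition \ref{P4}(ii) and (\ref{loc1}) give
\[
P=h_m+\xi_m\chi_{t>m}\Phi_m\qquad\text{on }(m-1,m+1).
\]
Here $h_m$ is a polynomial of degree at most $D$, with $h_0=0$. Also $\Phi_m$ is a linear combination of powers $(t-m)^r$ with $r\in\frac12+\Z$ and $-\frac12\le r\le D$. These intervals are disjoint and cover $(0,N)$ up to finitely many points.

Take $k=0$ in (\ref{lap}). Integration by parts shows that $h_m$ contributes multiples of $y^{D-n}e^{-(m\pm1)y}$, with integers $0\le n\le D$. It also shows that the power $(t-m)^r$ contributes a multiple of
\[
y^{D-r}e^{-my}\int_0^yx^re^{-x}\,dx=y^{D-r}e^{-my}\Big(\Gamma(r+1)\erf\sqrt y-e^{-y}\sqrt y\,\pi_r(y)\Big)
\]
for some polynomial $\pi_r$. Since $D\equiv\epsilon/2$ modulo $1$, all these terms are of the form (\ref{erf}) with $\tilde R_p=0$.

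For general $k$, (\ref{inv}) expresses $I_k$ in terms of the $\chi_{t>p}\Phi_p$. When $N-p$ is even, $\xi_p\Phi_p=P_p-P_{p-1}$ is a polynomial of degree at most $D$, minus $\xi_{p-1}\Phi_{p-1}$ if $p\ge1$. So $I_k$ is a linear combination of functions of three kinds:
\begin{itemize}
\item polynomials of degree at most $D$ on $(p,\infty)$, with $N-p$ even;
\item the powers $(t-m)^r$ above on $(m,m+1)$, with $N-m$ odd;
\item the same powers on $(m,\infty)$.
\end{itemize}
The first two kinds give terms of the types already found. The third gives multiples of $y^{D-r}e^{-my}$, and these make up the $\tilde R_m$. \hfill$\square$

\end{document}
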